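\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Inverse scattering at a fixed energy\\ for the inverted harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\ge2$, a bounded short-range perturbation of the inverted harmonic oscillator is determined by its scattering matrix at one energy.
No smoothness is assumed, and the decay is only the logarithmic one under which the scattering matrix is defined.
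For the Laplacian the corresponding statement is false even for Schwartz potentials.
Our main tool is a Besov bound with a bounded Carleman weight, namely the action for tunnelling through the parabolic barrier.
\end{abstract}

\section{Introduction}

Let $d\ge2$. On $L^2(\R^d)$ we consider
$$
H=H_0+q,\qquad H_0=-\Delta-|x|^2,
$$
where $q$ is bounded and decays slightly faster than $1/\log|x|$.
Up to a dilation and a constant factor, this is the case $\epsilon=2$ of the repulsive Hamiltonians $-\frac12\Delta-|x|^\epsilon+q$.
For these Itakura \cite{I1} established the limiting absorption principle and the radiation condition in optimal Besov spaces.
His results provide a scattering matrix $S(\lambda)$ at every real energy $\lambda$.

We solve the inverse problem for this class: the single operator $S(\lambda)$ determines $q$.
Earlier uniqueness theorems for this Hamiltonian use the scattering operator at all energies and need polynomial decay.
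Fixed-energy theorems for the Laplacian need far more decay, typically exponential.

The reason is that the solutions used to probe $q$ at a fixed energy grow exponentially in the case of the Laplacian.
For $H_0$ they are tunnelling waves, and their growth stops at the edge of a barrier.
We express this as a Carleman estimate in Itakura's spaces.
We then use the estimate to solve a Cauchy problem from infinity, in a way which asks for no extra decay of the potentials.

\subsection{Basic setting}

Write $\jp x_\tau=(\tau^2+|x|^2)^{1/2}$, $\jp x=\jp x_1$ and $f(x)=1+\log\jp x$.
The norms of $L^2(\R^d)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\Omega$.
For $\nu=0,1,\dots$ let $R_\nu=2^\nu$, and let $F_\nu$ be the characteristic function of $\{R_\nu\le f<R_{\nu+1}\}$.
As in \cite{I1}, the spaces $\B$ and $\B^*$ are given by the norms
$$
\|u\|_{\B}=\sum_\nu R_\nu^{1/2}\|F_\nu u\|,\qquad
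\|u\|_{\B^*}=\sup_\nu R_\nu^{-1/2}\|F_\nu u\|,
$$
and $\B_0^*$ consists of those $u\in\B^*$ with $R_\nu^{-1/2}\|F_\nu u\|\to0$.
The space $\B^*$ is the dual of $\B$.

\begin{con}\label{con1}
The function $q$ is complex-valued and measurable, and $\sum_\nu R_\nu\|F_\nu q\|_{L^\infty}<\infty$.
\end{con}

Under this condition multiplication by $q$ is bounded from $\B^*$ to $\B$.
The following stronger condition is the short-range condition of \cite{BCHM,I1}, for bounded potentials.

\begin{con}\label{con2}
The function $q$ is real-valued and measurable, and $|q|\le Cf^{-1-\rho}$ for some $C,\rho>0$.
\end{con}

Under Condition~\ref{con2} the operator $H$ is self-adjoint, and we use two results of \cite[Corollaries 1.6 and 1.8]{I1}. Let $\lambda\in\R$.
\begin{itemize}
\item[(a)] The limits $R^\pm=\lim_{\Gamma\downarrow0}(H-\lambda\mp i\Gamma)^{-1}$ exist in norm as operators $f^{-s}L^2\to f^sL^2$ for $s>1/2$, and they are bounded from $\B$ to $\B^*$.
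\item[(b)] For $\psi\in\B$ we have $(H-\lambda)R^\pm\psi=\psi$ and $(A\mp a_\pm)R^\pm\psi\in\B_0^*$. Here $A$ is a first order differential operator, and $a_\pm$ are bounded functions with a common positive limit at infinity.
\end{itemize}
Subtracting the two radiation conditions in (b), we get
\begin{equation}\label{rad}
\psi\in\B,\quad R^+\psi=R^-\psi\quad\Longrightarrow\quad R^+\psi\in\B_0^*.
\end{equation}

Let $P=(2\pi i)^{-1}(R^+-R^-)$, and let $P_0$ be this operator for $q=0$.
As $P_0$ is a bounded non-negative form on $\B$, it factorizes as $P_0=\mathcal F_0^*\mathcal F_0$, where $\mathcal F_0$ maps $\B$ onto a dense subspace of a Hilbert space.
The \emph{scattering matrix} is
\begin{equation}\label{S}
S(\lambda)=I-2\pi i\,\mathcal F_0(q-qR^+q)\mathcal F_0^*.
\end{equation}
This is the usual stationary formula for the fibres of the scattering operator, see \cite{Y}.

We also need the space of generalized eigenfunctions
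$$
\E=\{z\in\B^*\mid (H-\lambda)z=0\text{ in the sense of distributions}\}.
$$
Given two potentials $q_1,q_2$, we write $H_j$, $S_j(\lambda)$, $\E_j$ and so on for the corresponding objects.

Finally, for $\tau\ge1$ and $\omega\in\mathbb S^{d-1}$ we set
$$
\varphi_\tau(s)=\int_0^s(\tau^2-t^2)_+^{1/2}\,dt,\qquad
\varpi_{\tau,\omega}(x)=\frac{\jp{\omega\cdot x}_\tau}{\jp x_\tau},
$$
where $a_\pm=\max\{\pm a,0\}$ for a real number $a$.

\subsection{Results}

\begin{thm}\label{main}
Let $d\ge2$, and let $q_1,q_2$ satisfy Condition~\ref{con2}.
If $S_1(\lambda)=S_2(\lambda)$ for one $\lambda\in\R$, then $q_1=q_2$ almost everywhere.
\end{thm}

Taking $q_2=0$ shows that there are no transparent potentials.

\begin{cor}
Under Condition~\ref{con2}, if $S(\lambda)=I$ for one $\lambda\in\R$, then $q=0$.
\end{cor}

Theorem~\ref{main} is deduced from a statement on generalized eigenfunctions, which does not need self-adjointness.

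\begin{thm}\label{main2}
Let $d\ge2$ and $\lambda\in\R$, and let $q_1,q_2$ satisfy Condition~\ref{con1}.
Suppose that for every $z\in\E_1$ there is $\tilde z\in\E_2$ with $\tilde z-z\in\B_0^*$.
Then $q_1=q_2$ almost everywhere.
\end{thm}

The analytic input is the following Carleman estimate.

\begin{thm}\label{carl}
Suppose Condition~\ref{con1}. Let $\lambda\in\R$, and let $n\ge0$ be an even integer.
There are $C,\tau_0>0$ such that for all $\tau\ge\tau_0$, $\omega\in\mathbb S^{d-1}$ and $1\le r\le\tau/8$ the weight $W=e^{\varphi_\tau(\omega\cdot x)}\varpi_{\tau,\omega}^n$ satisfies
\begin{equation}\label{carlest}
\|Wv\|_{\B^*}+(\tau/r)^{1/2}\|Wv\|_{B(0,r)}\le C\|W(H-\lambda)v\|_{\B}
\end{equation}
for every $v\in\B_0^*$ with $(H-\lambda)v\in\B$.
In particular $\E\cap\B_0^*=\{0\}$.
\end{thm}

The decay in Theorem~\ref{main} is essentially optimal.
The wave operators exist and are complete under Condition~\ref{con2} \cite{BCHM}, and they can fail to exist when $q$ behaves like $f^{-1}$ \cite{Is2}.
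The assumption $d\ge2$ is necessary too, since for $d=1$ the data form a $2\times2$ matrix.

Inverse scattering for the inverted oscillator was studied by Nicoleau \cite{Ni} and Ishida \cite{Is1,Is3} with the high-velocity method of Enss and Weder.
They recover $q$ from the whole scattering operator, assuming polynomial decay and some differentiability at infinity.
Ishida allows local singularities, which we do not.
We know of no earlier fixed-energy result for this operator.
Stationary scattering theory for $0<\epsilon<2$ is developed in \cite{I2}.
Our proof uses the separation of variables for $H_0$ and does not cover those exponents.

For the Laplacian, one energy determines exponentially decaying potentials when $d\ge3$ \cite{No,ER,UV}, and H\"older potentials decaying faster than any Gaussian when $d=2$ \cite{GST}.
These results rest on the complex geometrical optics solutions of Faddeev, of Sylvester and Uhlmann \cite{SU} and of Bukhgeim \cite{Bu}.
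Grinevich and Novikov \cite{GN} constructed non-zero Schwartz potentials in the plane which are transparent at a given energy.
Thus the repulsive term changes the answer to the problem.

Several ideas are borrowed.
The reduction of a resolvent bound to one dimension goes back to Agmon \cite{Ag}, and solving equations by duality from a limiting Carleman weight follows \cite{KSU}.
The local estimate in Subsection~3.3 is of the type found in \cite{SU,HT}.
Continuation of Green functions was used for analytic metrics in \cite{LTU}.
The recent works \cite{OA,CJLT} on the Calder\'on problem continue a mixed Green kernel of two operators, and our function $\Phi$ in Section~4 plays a similar role.
There the kernel is known to begin with on an exterior open set.
Here the potentials need not agree on any open set, and the data are given only at infinity.
No result of these papers is used below.

Section~2 collects local elliptic estimates, and Section~3 contains the proof of Theorem~\ref{carl}.
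In Section~4 we show that the map $z\mapsto\tilde z$ preserves zeros, and deduce Theorems~\ref{main2} and~\ref{main}.
A three-ball inequality is proved in Appendix~A.

\subsection{Classical orbit}

This subsection is only motivation.
The orbits of $p^2-|x|^2$ are
$$
x(t)=x(0)\cosh2t+p(0)\sinh2t,
$$
so $f$ grows linearly in time.
Write $x=s\omega+y$ with $y\perp\omega$.
The energies $p_s^2-s^2$ and $p_y^2-|y|^2$ are conserved separately, and neither is bounded below.
At a fixed total energy $\lambda$ we may therefore take them to be $-\tau^2$ and $\lambda+\tau^2$, with $\tau$ as large as we like.

Such an orbit is reflected at $|s|=\tau$.
A quantum particle tunnels through the slab $|s|<\tau$ with momentum $p_s=\pm i\varphi_\tau'(s)$.
On a bounded set it looks like $e^{\tau(\pm\omega+i\omega')\cdot x}$ with $\omega'\perp\omega$, that is, like a complex geometrical optics solution.
But the total action $\pi\tau^2/2$ is finite, so the wave is a scattering state and is visible in $S(\lambda)$.

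\section{Preliminaries}

The energy $\lambda$ is fixed from now on.
Constants may depend on $d$, $\lambda$, the potentials and $n$, and on a point $x_0$ once it has been chosen.
They do not depend on $\tau$ or $\omega$.

The function $\varphi_\tau$ is odd and non-decreasing, and equals $\pm\pi\tau^2/4$ for $\pm s\ge\tau$. It satisfies
\begin{equation}\label{phi}
0\le\varphi_\tau'\le\tau,\qquad
|\varphi_\tau-\varphi_{\tau'}|\le\tfrac\pi4|\tau^2-\tau'^2|,\qquad
|\varphi_\tau(s)-\tau s|\le|s|^3/\tau.
\end{equation}

We call $B=B(x,\jp x_\tau^{-1})$ a \emph{$\tau$-ball}, and write $2B$ for its double.
The space $\R^d$ can be covered by $\tau$-balls whose doubles have uniformly bounded overlap.
On each $2B$ the functions $f$, $\jp x_\tau$, $\jp{\omega\cdot x}_\tau$ and $e^{\varphi_\tau(\omega\cdot x)}$ vary by bounded factors.

Dilating $2B$ to unit size turns $\jp x_\tau^{-2}(H-\lambda)$ into $-\Delta$ plus a uniformly bounded potential.
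If $(H-\lambda)v=\psi$, the standard interior estimates thus give
\begin{align}
\jp x_\tau^{-1}\|\nabla v\|_B&\le C\bigl(\|v\|_{2B}+\jp x_\tau^{-2}\|\psi\|_{2B}\bigr),\label{ell1}\\
\sup_B|v|&\le C\bigl(\jp x_\tau^{d/2}\|v\|_{2B}+\jp x_\tau^{-2}\sup_{2B}|\psi|\bigr).\label{ell2}
\end{align}
If $q=0$, all derivatives of the dilated potential are uniformly bounded, and we also have
\begin{equation}\label{ell3}
\|v\|_B\le C\bigl(\|v\|_{-n,2B}+\jp x_\tau^{-2}\|\psi\|_{2B}\bigr).
\end{equation}
Here $\|\cdot\|_{-n,2B}$ is the $H^{-n}$-norm taken after the $L^2$-unitary dilation of $2B$ to unit size.

Solutions of $(H-\lambda)z=0$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence in $C^1$.
On a connected open set they cannot vanish on an open subset without vanishing identically.

Fix a smooth function $\chi$ on $\R$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_\nu=\chi(f/R_\nu)$.

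\begin{lem}\label{green}
Suppose Condition~\ref{con1}, and let $v\in\B_0^*$ satisfy $(H-\lambda)v\in\B$.
Then $\|[H,\chi_\nu]v\|_\B\to0$ as $\nu\to\infty$, and
$$
\int z\,(H-\lambda)v\,dx=0\quad\text{for all }z\in\E.
$$
\end{lem}

\begin{proof}
We have $\jp x|\nabla\chi_\nu|+|\Delta\chi_\nu|\le C/R_\nu$. By \eqref{ell1} with $\tau=1$, for large $\nu$,
$$
\|[H,\chi_\nu]v\|_\B\le CR_\nu^{-1/2}\sum_{|\nu'-\nu|\le1}\bigl(\|F_{\nu'}v\|+\|F_{\nu'}(H-\lambda)v\|\bigr),
$$
and this tends to $0$. Now let $\nu\to\infty$ in the identity $\int z(H-\lambda)\chi_\nu v=0$.
\end{proof}

\section{Carleman bound}

The key to Theorem~\ref{carl} is Proposition~\ref{oned}, which concerns the operator $h=-\partial_t^2-t^2$ on the line.
Complex energies appear in it because of the factor $\varpi^n$.

\subsection{One-dimensional estimate}

In this subsection $\varphi=\varphi_\tau$, and constants are also independent of the real parameter $E$. Put
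\begin{gather*}
\kappa_E(t)=(-E-t^2)_+^{1/2},\qquad
\theta_E(t)=\min\{1,|t^2+E|^{-1/2}\},\\
m_E(t)=\bigl(|t^2+E|+\jp E^{1/3}\bigr)^{-1/4}.
\end{gather*}
Then $\kappa_E$ is non-increasing in $E$, and $m_E^2\le\theta_E\le1$. For $R\ge1$ we have
\begin{equation}\label{ints}
\int_\R\kappa_E\,dt=\frac\pi2E_-,\qquad\int_{f(t)\le R}m_E^2\,dt\le CR.
\end{equation}
We begin with a form of the Liouville--Green estimate (cf.~\cite{Ol}).

\begin{lem}\label{LG}
Let $E\in\R$, $|k|\le n$ and $hu=(E+2ik)u$.
Then $N=m_E^{-1}|u|+m_E|u'|$ satisfies
$$
N(t)\le CN(s)\exp\Bigl|\int_s^t(\kappa_E+|k|\theta_E)\Bigr|\qquad(s,t\in\R).
$$
\end{lem}

\begin{proof}
Let $Q=t^2+E+2ik$, so that $u''=-Qu$.
The set $J=\{|t^2+E|\le\jp E^{1/3}\}$ consists of at most two intervals, of length $O(\jp E^{-1/6})$.
On $J$ we have $|Q|\le C\jp E^{1/3}$, and $m_E$ is comparable to $\jp E^{-1/12}$.
By Gronwall's inequality $N$ changes by a bounded factor on each of these intervals.

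On a component of $\R\setminus J$ choose a branch $r=Q^{-1/4}$. There $|r|$ is comparable to $m_E$, and
$$
|rr'|=\tfrac12|t||Q|^{-3/2}\le C,\qquad
\int|rr''|\le C\int\bigl(|Q|^{-3/2}+t^2|Q|^{-5/2}\bigr)\le C.
$$
The vector $X=(u/r,\,ru'-r'u)$ has length comparable to $N$, and solves
$$
X_1'=r^{-2}X_2,\qquad X_2'=-(r^{-2}+rr'')X_1.
$$
Hence $\bigl||X|'\bigr|\le(|\mathrm{Im}\sqrt Q|+|rr''|)|X|$.
It remains to note that $|\mathrm{Im}\sqrt Q|\le\kappa_E+|k|\theta_E$ off $J$.
\end{proof}

For a kernel $g(\zeta;s,t)$ and integers $|k|\le j\le n$ we write
$$
g_{jk}(E;s,t)=e^{\varphi(s)}\jp s_\tau^{j}\;g(E+2ik;s,t)\;e^{-\varphi(t)}\jp t_\tau^{-j}.
$$

\begin{prop}\label{oned}
For every sufficiently large $\tau$ there is a measurable kernel $g(\zeta;s,t)$ with the following properties.
\begin{itemize}
\item[(i)] It is entire in $\zeta$. On every horizontal strip it grows at most exponentially in $\zeta$, locally uniformly in $(s,t)$.
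\item[(ii)] $u(s)=\int g(E;s,t)\,(h-E)u(t)\,dt$ for $E\in\R$ and $u\in C_0^\infty(\R)$.
\item[(iii)] $|g_{jk}(E;s,t)|\le Cm_E(s)m_E(t)$ for $E\in\R$. If $|s|\le\tau/4$ and $R\ge1$, then also
$$
\int_{f(t)\le R}|g_{jk}(E;s,t)|^2\,dt\le CR/\tau.
$$
\end{itemize}
\end{prop}

\begin{proof}
Fix $s$, and put $b=\max\{\tau,|s|\}$ and $\sigma=E+b^2$.
We use one fundamental solution for $\sigma\ge0$ and another for $\sigma\le0$, and join them analytically.

\smallskip\noindent\emph{Step 1.}
Let $V(\zeta;s,\cdot)$ solve $(h-\zeta)V=\delta_s$ and be supported in $t\ge s$ if $s\ge-\tau$, and in $t\le s$ if $s<-\tau$.
It is entire in $\zeta$ and is $O(e^{C|\zeta|^{1/2}})$, locally uniformly in $(s,t)$. We claim that
\begin{equation}\label{V}
|V_{jk}|\le Cm_E(s)m_E(t)\,e^{\pi\sigma_-/2}.
\end{equation}
If $|s|\le\tau/4$ and $|E|<\tau^2/2$, we claim that the right side may be multiplied by
\begin{equation}\label{gain}
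\exp\bigl(-\tfrac\tau8\min\{|t-s|,\tau/4\}\bigr).
\end{equation}

The case $s<-\tau$ is the mirror image of the case $s>\tau$, so let $-\tau\le s<t$.
Then $\jp t_\tau/\jp s_\tau\ge2^{-1/2}$, and Lemma~\ref{LG} gives
$$
|V_{jk}|\le Cm_E(s)m_E(t)\Bigl(\frac{\jp s_\tau}{\jp t_\tau}\Bigr)^{|k|}
\exp\int_s^t(\kappa_E-\varphi'+|k|\theta_E).
$$
On $(s,\infty)$ we have $\varphi'=\kappa_{-b^2}$.
By \eqref{ints}, therefore, $\int_s^t(\kappa_E-\varphi')_+\le\pi\sigma_-/2$.

Next we bound the integral of $\theta_E$. Let $b'=\max\{b,|E|^{1/2}\}$.
For $r\ge2b'$ we have $\theta_E(r)\le r^{-1}+Cb'^2r^{-3}$, so this region contributes at most $\log(\jp t_\tau/\jp s_\tau)+C$.
By scaling, the region $|r|\le2b'$ contributes $O(1)$ if $|E|\ge b^2/2$.
If $|E|<b^2/2$, the region $b/2\le|r|\le2b$ contributes $O(1)$.

There remains the region $|r|<b/2$ when $|E|<b^2/2$. It meets $(s,t)$ only if $b=\tau$.
In it $\varphi'-\kappa_E\ge\tau/4$, and hence $\kappa_E-\varphi'+|k|\theta_E\le-\tau/8$ for $\tau\ge8n$.
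This proves both claims.

\smallskip\noindent\emph{Step 2.}
Let $c=\sqrt2e^{-i\pi/4}$ and $\mu=(i\zeta-1)/2$, and let $D_\mu$ be the parabolic cylinder function.
We use the following facts from \cite[\S\S12.2, 12.8, 12.9]{DLMF}.
The functions $D_\mu(\pm ct)$ solve $hu=\zeta u$.
The Wronskian of $D_\mu(z)$ and $D_\mu(-z)$ is $\sqrt{2\pi}/\Gamma(-\mu)$.
We have $D_\mu(z)\sim z^\mu e^{-z^2/4}$ as $z\to\infty$ with $\arg z=-\pi/4$, and
\begin{equation}\label{rec}
D_{\mu+1}=\tfrac z2D_\mu-D_\mu',\qquad\mu D_{\mu-1}=\tfrac z2D_\mu+D_\mu'.
\end{equation}
Thus, with a suitable absolute constant $c_0$,
$$
G(\zeta;s,t)=c_0\Gamma(-\mu)\,D_\mu(c\max\{s,t\})\,D_\mu(-c\min\{s,t\})
$$
solves $(h-\zeta)G=\delta_s$.
Its only poles are simple and lie in $i(2\mathbb Z+1)$, so $(1+e^{\pi\zeta})G$ is entire.
The values $D_\mu(0)$ and $D_\mu'(0)$ are constant multiples of $2^{\mu/2}/\Gamma(\frac{1-\mu}2)$ and $2^{\mu/2}/\Gamma(-\frac\mu2)$.
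By Stirling's formula $(1+e^{\pi\zeta})G$ therefore has the growth required in (i). We claim that
\begin{equation}\label{G}
|G_{jk}|\le Cm_E(s)m_E(t)\,e^{\pi\sigma_+}.
\end{equation}

Take $\mu=(iE-1)/2$, and put
$$
M(t)=m_E(t)\exp\Bigl(\frac{\pi E}8+\int_t^\infty\kappa_E\Bigr),\qquad
p(t)=\Bigl(1+\frac{t^2}{\jp E}\Bigr)^{1/2}.
$$
Apply Lemma~\ref{LG} with $k=0$ and with the initial point tending to $+\infty$.
The asymptotics of $D_\mu$ and \eqref{rec} give $|D_\mu(ct)|\le CM(t)$ and $|D_\mu'(ct)|\le C\jp E^{1/2}p(t)M(t)$ for all $t\in\R$.

For bounded integers $l$ the number $|\mu+l|$ is comparable to $\jp E$.
We use \eqref{rec} for $l=\pm1$, and then its consequence $D_{\mu+1}-zD_\mu+\mu D_{\mu-1}=0$.
Together with $|\Gamma(-\mu)|^2=\pi/\cosh(\pi E/2)$ this yields
$$
|D_{\mu+l}(ct)|\le C\jp E^{l/2}p(t)^{|l|}M(t),\qquad
|\Gamma(-\mu-l)|\le C\jp E^{-l}e^{-\pi|E|/4}.
$$
The energy $E+2ik$ corresponds to $l=-k$. Using \eqref{ints} we obtain
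$$
|G(E+2ik;s,t)|\le Cm_E(s)m_E(t)\bigl(p(s)p(t)\bigr)^{|k|}\exp\Bigl(-\Bigl|\int_s^t\kappa_E\Bigr|\Bigr).
$$

Since $b^2\le(1+\sigma_+)\jp E$, we have $p(s)p(t)\le C(1+\sigma_+)(1+|t|/b)$.
Replacing $\kappa_E$ by $\kappa_{-b^2}$ costs a factor at most $e^{\pi\sigma_+/2}$, and $\kappa_{-b^2}\ge\varphi'$. Hence
$$
|G_{jk}|\le Cm_E(s)m_E(t)\,e^{\pi\sigma_+}\Bigl(\frac{b+|t|}{\jp t_\tau}\Bigr)^{j}
\exp\Bigl(-\Bigl|\int_s^t(\kappa_{-b^2}-\varphi')\Bigr|\Bigr).
$$
The fraction is bounded if $b\le2\tau$ or $|t|\ge b/2$.
Otherwise $b=|s|$, and the range of integration contains an interval on which $|r|$ runs from $b/2$ to $b$.
There $\varphi'=0$, so the integral is at least $b^2/4$ in modulus, while the fraction is at most $2b$.
This proves \eqref{G}.

\smallskip\noindent\emph{Step 3.}
Define
$$
g=(1-\beta)V+\beta G,\qquad
\beta(\zeta)=\frac{1+e^{\pi\zeta}}{\sqrt\pi}\int_0^\infty e^{-(\zeta+b^2+r)^2}\,dr.
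$$
Properties (i) and (ii) follow from Steps 1 and 2.
At $\zeta=E+2ik$ we have $e^{\pi\zeta}=e^{\pi E}\le e^{\pi\sigma}$. Consequently
$$
|\beta|\le Ce^{\pi\sigma-\sigma^2}\quad(\sigma\ge0),\qquad
|1-\beta|\le Ce^{\pi\sigma}\quad(\sigma\le0).
$$
With \eqref{V} and \eqref{G} this gives the first bound in (iii).

Let $|s|\le\tau/4$. If $|E|\ge\tau^2/2$, then $m_E(s)^2\le C/\tau$, and the second bound follows from \eqref{ints}.
If $|E|<\tau^2/2$, then $\sigma\ge\tau^2/2$, and by \eqref{gain}
$$
|g_{jk}|\le C\bigl(e^{-\tau|t-s|/8}+e^{-\tau^2/32}m_E(t)\bigr).
$$
This again gives the second bound.
\end{proof}

\subsection{Weighted Besov boundedness}

\begin{proof}[Proof of Theorem~\ref{carl}]
The weight $W$ is bounded. By Lemma~\ref{green} and mollification we may assume that $v\in C_0^\infty(\R^d)$.
After a rotation we may write $x=(s,y)$ with $s=\omega\cdot x$ and $y\in\R^{d-1}$.
In Steps 1 and 2 we take $q=0$, and put $\psi=(H_0-\lambda)v$.

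\smallskip\noindent\emph{Step 1.}
We have $H_0=h+K$ with $K=-\Delta_y-|y|^2$.
By Proposition~\ref{oned}(ii) and the spectral theorem for $K$,
\begin{equation}\label{rep0}
v(s,\cdot)=\int g(\lambda-K;s,t)\,\psi(t,\cdot)\,dt.
\end{equation}
Since $n$ is even, we can write
$$
\psi(t,y)=e^{-\varphi_\tau(t)}\bigl(1+|y|^2/\jp t_\tau^2\bigr)^{n/2}(W\psi)(t,y)
$$
with a polynomial factor in $y/\jp t_\tau$. We move this factor to the left of $g$.

The operators $a_l^\pm=-i\partial_{y_l}\pm y_l$ satisfy
$$
y_l=\tfrac12(a_l^+-a_l^-),\qquad e^{-iTK}a_l^\pm=e^{\mp2T}a_l^\pm e^{-iTK}.
$$
Let $\gamma$ be entire, with Gaussian decay on every horizontal strip.
Fourier inversion then shows that
$$
\gamma(\lambda-K)a_l^\pm=a_l^\pm\gamma(\lambda-K\pm2i)
$$
on Schwartz functions. By Proposition~\ref{oned}(i) this applies to $\gamma(\zeta)=e^{-\varepsilon\zeta^2}g(\zeta;s,t)$.
We apply $e^{-\varepsilon(\lambda-K)^2}$ to \eqref{rep0}, use the identity repeatedly, and let $\varepsilon\downarrow0$.
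The limit is justified by Proposition~\ref{oned}(iii) and dominated convergence.
In the sense of distributions we obtain
\begin{equation}\label{rep}
v=\sum_{|k|\le j\le n}A_{jk}\,e^{-\varphi_\tau(s)}\jp s_\tau^{-j}v_{jk},
\end{equation}
where
$$
v_{jk}(s,\cdot)=\int g_{jk}(\lambda-K;s,t)\,(W\psi)(t,\cdot)\,dt.
$$
Here $A_{jk}$ is a linear combination, independent of $\tau$, of products of $j$ operators $a_l^\pm$.

\smallskip\noindent\emph{Step 2.}
For each $E$ we bound the operator with kernel $g_{jk}(E;s,t)$, cut off in $s$ and $t$, by its Hilbert--Schmidt norm.
The function $F_\nu W\psi$ is supported where $f(t)\le2R_\nu$.
Summing over $\nu$, we get from Proposition~\ref{oned}(iii) and \eqref{ints}
$$
\|v_{jk}\|_{\{f(s)\le R\}}\le CR^{1/2}\|W\psi\|_\B,\qquad
\|v_{jk}\|_{\{|s|\le2r\}}\le C(r/\tau)^{1/2}\|W\psi\|_\B.
$$

Let $B$ be a $\tau$-ball with centre $x$.
When $2B$ is dilated to unit size, $\jp x_\tau^{-j}A_{jk}$ becomes an operator of order at most $j$ whose coefficients have uniformly bounded derivatives.
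Moreover $W\jp x_\tau^je^{-\varphi_\tau}\jp s_\tau^{-j}=\varpi^{n-j}\le1$.
So \eqref{rep} and \eqref{ell3} give
$$
\|Wv\|_B\le C\sum_{j,k}\|v_{jk}\|_{2B}+C\tau^{-2}\|W\psi\|_{2B}.
$$
We square this and sum over a covering of $\{f\le R\}$ or of $B(0,r)$.
As $f(s)\le f(x)$, we obtain \eqref{carlest} for $q=0$.

\smallskip\noindent\emph{Step 3.}
By Condition~\ref{con1}, for every $\varepsilon>0$ there are $r_0\ge1$ and $C_\varepsilon$ such that
$$
\|qWv\|_\B\le\varepsilon\|Wv\|_{\B^*}+C_\varepsilon\|Wv\|_{B(0,r_0)}.
$$
By the case $q=0$, the right side is at most $\frac12\|W(H_0-\lambda)v\|_\B$ if we first take $\varepsilon$ small and then $\tau$ large.
Thus $\|W(H_0-\lambda)v\|_\B\le2\|W(H-\lambda)v\|_\B$, and \eqref{carlest} follows.
\end{proof}

\subsection{Local bound}

On very small balls \eqref{carlest} can be improved. Put $\Lambda(r)=r^{1/2}+r^{d/2}$.

\begin{prop}\label{loc}
Suppose Condition~\ref{con1}, fix $x_0\in\R^d$, and let $W=e^{\varphi_\tau(\omega\cdot x)}$.
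For all sufficiently large $\tau$, all $0<\delta\le1$ and all $v$ as in Theorem~\ref{carl},
$$
\|Wv\|_{B(x_0,\delta)}\le C\Lambda(\tau\delta)\,\tau^{-13/8}\,\|W(H-\lambda)v\|_\B.
$$
\end{prop}

\begin{proof}
Normalize $\|W(H-\lambda)v\|_\B=1$, and let $s=\omega\cdot x$ and $r=\tau^{1/3}$.
By \eqref{phi}, $W$ is comparable to $e^{\tau s}$ on $B(0,4r)$.
By \eqref{carlest} and \eqref{ell1},
$$
\|Wv\|_{B(0,2r)}+\tau^{-1}\|W\nabla v\|_{B(0,2r)}\le C\tau^{-1/3}.
$$
Put $U=e^{\tau s}\chi(|x|/r)v$ and $L=-e^{\tau s}\Delta e^{-\tau s}$. Then
$$
\|LU\|\le C+C(r^2+\tau/r)\tau^{-1/3}\le C\tau^{1/3}.
$$

The symbol of $L$ is $L(\xi)=|\xi|^2-\tau^2+2i\tau\,\omega\cdot\xi$.
By Poincar\'e's inequality $\|LU\|\ge2\tau\|\partial_sU\|\ge c(\tau/r)\|U\|$, so that
$$
\|(|L(\xi)|+\tau/r)\hat U\|\le C\tau^{1/3}.
$$
The part of $U$ with frequencies $|\xi|\ge2\tau$ therefore has $L^2$-norm at most $C\tau^{-5/3}$.
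For $|\xi|\le2\tau$, the symbol is bounded below by $c\tau$ times the distance to the set $\{|\xi|=\tau,\ \omega\cdot\xi=0\}$, which has codimension two. Hence
$$
\int_{|\xi|\le2\tau}(|L(\xi)|+\tau/r)^{-2}\,d\xi\le C\tau^{d-4}\log\tau.
$$
By the Cauchy--Schwarz inequality, the remaining part of $U$ is pointwise at most $C\tau^{d/2-5/3}(\log\tau)^{1/2}$.

Since $13/8<5/3$, these two bounds and \eqref{ell1} give
$$
\|Wv\|_B+\tau^{-1}\|W\nabla v\|_B\le C\tau^{-13/8}
$$
for every $\tau$-ball $B$ centred in $B(x_0,2)$.
If $\tau\delta\ge1$, we cover $B(x_0,\delta)$ by $C(\tau\delta)^d$ such balls.
If $\tau\delta\le1$, we use the Sobolev inequality in one variable on a cube of side $2/\tau$, which gives the factor $(\tau\delta)^{1/2}$.
\end{proof}

\section{Uniqueness}

Until the proof of Theorem~\ref{main} we work under the hypotheses of Theorem~\ref{main2}, and put $w=q_1-q_2$.
Since $\E_2\cap\B_0^*=\{0\}$, the function $\tilde z$ is unique, and $\Theta z=\tilde z$ defines a linear map $\E_1\to\E_2$.

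Fix $x_0\in\R^d$. We study the functional
$$
\ell(z)=(\Theta z-z)(x_0),\qquad z\in\E_1.
$$
We represent it by a source $\psi$, and solve $(H_1-\lambda)\Phi=\psi$ away from $x_0$ with $\Phi$ vanishing at infinity.
This is done on half-spaces in Subsection~4.1, and the pieces are joined in Subsection~4.2.
The singularity of $\Phi$ at $x_0$ turns out to be weaker than that of a dipole, so that $\ell(z)$ depends only on $z(x_0)$.

\subsection{Continuation from infinity}

Put
\begin{gather*}
W_{\tau,\omega}(x)=\exp\bigl(\varphi_\tau(\omega\cdot x)-\varphi_\tau(\omega\cdot x_0)\bigr),\qquad
\|u\|_{\tau,\omega}=\|W_{\tau,\omega}^{-1}u\|_{\B^*},\\
\Pi_\omega=\{x\mid\omega\cdot(x-x_0)>0\}.
\end{gather*}
Note that $W_{\tau,-\omega}=W_{\tau,\omega}^{-1}$.
The parameter $\tau$ runs through $\T=\{\sqrt k\mid k\in\mathbb N,\ k\ge k_0\}$.
We take $k_0$ so large that $\tau\ge4\jp{x_0}$ on $\T$, and that Proposition~\ref{loc} and Theorem~\ref{carl} with $n=0$ apply to $H_1$ and $H_2$.

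By \eqref{phi}, the weights belonging to consecutive elements of $\T$ are uniformly comparable. Also
\begin{equation}\label{Wlow}
W_{\tau,\omega}(x)\ge e^{\tau\delta/2}\quad\text{if }\ \omega\cdot(x-x_0)\ge\delta,\quad 0<\delta\le\tau/4.
\end{equation}

\begin{lem}\label{solve}
Let $\phi\in L^2$ have compact support, and let $\tau\in\T$.
\begin{itemize}
\item[(i)] Let $n\ge0$ be even. If $n>0$, let $\tau$ be large depending on $n$. Then $(H_1-\lambda)u=\phi$ has a solution $u\in\B^*$ with
$$
\|\varpi_{\tau,\omega}^{-n}u\|_{\tau,\omega}\le C\|\varpi_{\tau,\omega}^{-n}W_{\tau,\omega}^{-1}\phi\|_\B.
$$
\item[(ii)] If $\phi$ vanishes outside $B(x_0,\delta)$ with $\delta\le1$, there is a solution $u\in\B^*$ with
$$
\|u\|_{\tau,\omega}\le C\Lambda(\tau\delta)\tau^{-13/8}\|W_{\tau,\omega}^{-1}\phi\|.
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $W=W_{\tau,\omega}\varpi_{\tau,\omega}^n$, with $n=0$ in case (ii).
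Consider the functional $W(H_1-\lambda)v\mapsto\int\phi v$, where $v\in C_0^\infty(\R^d)$.
By Theorem~\ref{carl} or Proposition~\ref{loc}, it is well defined on a subspace of $\B$, with norm bounded by the asserted right side.
By the Hahn--Banach theorem it is given by some $u_0\in\B^*$ with the same bound. Take $u=Wu_0$.
\end{proof}

\begin{lem}\label{ell}
Let $\alpha=d/2-13/8$. For $z\in\E_1$, $\tau\in\T$ and $\omega\in\mathbb S^{d-1}$,
\begin{equation}\label{ellest}
|\ell(z)|\le C\tau^\alpha\|z\|_{\tau,\omega}.
\end{equation}
Moreover there is $\psi\in\B$ such that $\ell(z)=\int\psi z$ for all $z\in\E_1$.
\end{lem}

\begin{proof}
The function $v=\Theta z-z$ belongs to $\B_0^*$ and solves $(H_2-\lambda)v=wz$.
Apply Proposition~\ref{loc} to $H_2$, with the direction $-\omega$ and $\delta=4/\tau$.
Then use \eqref{ell2}, first for $v$ and then for $z$. The result is
$$
|v(x_0)|\le C\tau^\alpha\|W_{\tau,\omega}^{-1}wz\|_\B+C\tau^{d/2-2}\|z\|_{B(x_0,4/\tau)}.
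$$
This implies \eqref{ellest}.

Now fix $\tau$ and $\omega$. The numbers $c_\nu=\|F_\nu w\|_{L^\infty}+4^{-\nu}$ satisfy $\sum R_\nu c_\nu<\infty$.
The last display and the Cauchy--Schwarz inequality give $|\ell(z)|^2\le C\sum c_\nu\|F_\nu z\|^2$.
By the Riesz theorem, $\ell$ is represented by a function $\psi$ with $\sum c_\nu^{-1}\|F_\nu\psi\|^2<\infty$.
Such a function lies in $\B$, again by the Cauchy--Schwarz inequality.
\end{proof}

We fix such a function $\psi$.

\begin{prop}\label{half}
For each $\omega$ there is a solution $\Phi_\omega\in H^2_{\rm loc}(\Pi_\omega)$ of $(H_1-\lambda)\Phi_\omega=\psi$ with the following property.
If $\phi\in L^2$ has compact support in $\Pi_\omega$, $u\in\B^*$ solves $(H_1-\lambda)u=\phi$, and $\tau\in\T$, then
\begin{equation}\label{tail}
\Bigl|\int\Phi_\omega\phi-\int\psi u\Bigr|\le C\tau^\alpha\|u\|_{\tau,\omega}
+C\sum_{\tau'\in\T,\ \tau'\ge\tau}\tau'^\alpha\|W_{\tau',\omega}^{-1}\phi\|_\B.
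\end{equation}
Furthermore
\begin{gather}
\|1_{\{\omega\cdot(x-x_0)\ge1\}}\Phi_\omega\|_{\B^*}\le C,\qquad
\lim_{\tau\to\infty}\|1_{\{\omega\cdot x\ge\tau\}}\Phi_\omega\|_{\B^*}=0,\label{far}\\
\|\Phi_\omega\|_{\{|x-x_0|<2\delta,\ \omega\cdot(x-x_0)\ge\delta/\sqrt d\}}\le C\delta^{5/4-d/2}\qquad(0<\delta\le\tfrac12).\label{near}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1.}
Given $\phi$, choose solutions $u_\tau$, $\tau\in\T$, by Lemma~\ref{solve}(i) with $n=0$.
Let $\tau^+$ be the successor of $\tau$ in $\T$. Since $u_{\tau^+}-u_\tau\in\E_1$, Lemma~\ref{ell} gives
\begin{equation}\label{incr}
\Bigl|\int\psi(u_{\tau^+}-u_\tau)\Bigr|\le C\tau^\alpha\bigl(\|u_\tau\|_{\tau,\omega}+\|u_{\tau^+}\|_{\tau^+,\omega}\bigr).
\end{equation}
By \eqref{Wlow} the right side decays exponentially in $\tau$, so $\int\psi u_\tau$ has a limit.
Summing \eqref{incr} and applying \eqref{ellest} to $u-u_\tau$, we see that \eqref{tail} holds with this limit in place of $\int\Phi_\omega\phi$.

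It follows that every family of solutions with exponentially decaying norms $\|\cdot\|_{\tau,\omega}$ gives the same limit.
The limit is therefore linear in $\phi$.
It is also bounded on $L^2$ of each compact subset of $\Pi_\omega$, so it defines $\Phi_\omega\in L^2_{\rm loc}(\Pi_\omega)$.
For $u\in C_0^\infty(\Pi_\omega)$ and $\phi=(H_1-\lambda)u$, we let $\tau\to\infty$ in \eqref{tail} and get $\int\Phi_\omega(H_1-\lambda)u=\int\psi u$.
This is the equation, and elliptic regularity gives $\Phi_\omega\in H^2_{\rm loc}$.

\smallskip\noindent\emph{Step 2.}
Let $\phi$ be supported in $\{\omega\cdot(x-x_0)\ge1\}$.
For $u=u_\tau$, the right side of \eqref{tail} is at most $Ce^{-\tau/4}\|\phi\|_\B$ by \eqref{Wlow}.
Taking $\tau=\min\T$ proves the first part of \eqref{far}.

If $\phi$ is supported in $\{\omega\cdot x\ge\tau\}$, then $W_{\tau,\omega}$ equals its maximum $M_\tau$ on the support. Thus
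$$
\Bigl|\int\psi u_\tau\Bigr|\le C\|M_\tau^{-1}W_{\tau,\omega}\psi\|_\B\,\|\phi\|_\B.
$$
The function $M_\tau^{-1}W_{\tau,\omega}$ is at most $1$ and tends to $0$ pointwise as $\tau\to\infty$.
Dominated convergence proves the second part of \eqref{far}.

\smallskip\noindent\emph{Step 3.}
Let $\phi$ vanish outside the set in \eqref{near}, with $\|\phi\|=1$.
This time choose $u_\tau$ by Lemma~\ref{solve}(ii), so that
$$
\|u_\tau\|_{\tau,\omega}\le C\Lambda(\tau\delta)\tau^{-13/8}e^{-c\tau\delta}.
$$
We sum \eqref{incr} over all of $\T$. As $\T$ has density $2\tau\,d\tau$, we get
$$
\Bigl|\int\Phi_\omega\phi\Bigr|\le C\delta^{1/2}+C\int_0^\infty\tau^{d/2-9/4}\Lambda(\tau\delta)e^{-c\tau\delta}\,d\tau\le C\delta^{5/4-d/2}.
$$
The integral converges at $0$ because $d\ge2$.
\end{proof}

\subsection{Independence of the direction}

\begin{prop}\label{patch}
For all $\omega,\omega'$ we have $\Phi_\omega=\Phi_{\omega'}$ on $\Pi_\omega\cap\Pi_{\omega'}$.
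\end{prop}

\begin{proof}
For $x\ne x_0$, the directions $\omega$ with $x\in\Pi_\omega$ form a hemisphere, which is connected.
So it suffices to treat the case $\omega\cdot\omega'\ge1-\eta/2$, where $\eta=2^{-9}$.

The difference $Z=\Phi_\omega-\Phi_{\omega'}$ solves $(H_1-\lambda)Z=0$ in the convex set $\Pi_\omega\cap\Pi_{\omega'}$.
Put $x_L=x_0+L\omega$.
The ball $B(x_L,(1-\eta)L)$ lies in this set, at distance at least $\eta L/2$ from its boundary.
By \eqref{far}, for large $L$,
\begin{equation}\label{Zbig}
\|Z\|_{B(x_L,(1-\eta)L)}\le C(\log L)^{1/2}\le L.
\end{equation}

\smallskip\noindent\emph{Step 1.}
We compare the weights for close directions. Let $n>0$ and $\vartheta=\tau^{-2}e^{-\pi\tau^2/(2n)}$. We claim that
\begin{equation}\label{comp}
\varpi_{\tau,\omega_1}^nW_{\tau,\omega_1}\le CW_{\tau,\omega_2}\quad\text{if }|\omega_1-\omega_2|\le\vartheta.
\end{equation}
If $|x|\le1/(\tau\vartheta)$, then $|\varphi_\tau(\omega_1\cdot x)-\varphi_\tau(\omega_2\cdot x)|\le1$. This applies in particular to $x=x_0$.
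If $|\omega_1\cdot x|>\tau+\vartheta|x|$, the two values of $\varphi_\tau$ coincide.
In the remaining case
$$
\varpi_{\tau,\omega_1}(x)\le\frac{2\tau+\vartheta|x|}{|x|}\le3\tau^2\vartheta,
$$
so $\varpi_{\tau,\omega_1}^n\le3^ne^{-\pi\tau^2/2}$.
The two values of $\varphi_\tau$ never differ by more than $\pi\tau^2/2$, and \eqref{comp} follows.

\smallskip\noindent\emph{Step 2.}
We show that for each $\gamma\ge1$ and all sufficiently large $L$,
\begin{equation}\label{gauss}
\|Z\|_{B(x_L,L/2)}\le e^{-\gamma L^2}.
\end{equation}
Fix an even $n\ge512\pi\gamma$. For large $L$ choose $\tau\in\T$ with $16\gamma L\le\tau\le32\gamma L$.
Then $\pi\tau^2/(2n)\le\tau L/32$.
Hence the shorter arc from $\omega$ to $\omega'$ contains points $\omega=\omega_0,\omega_1,\dots,\omega_N=\omega'$ with
$$
|\omega_{i+1}-\omega_i|\le\vartheta,\qquad N\le C\tau^2e^{\tau L/32}.
$$

Let $\phi$ vanish outside $B(x_L,L/2)$, with $\|\phi\|=1$.
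On this ball $\omega_i\cdot(x-x_0)\ge L/4$ and $|x|\le\tau$.
So there $\varpi_{\tau,\omega_i}\ge2^{-1/2}$, and $W_{\tau',\omega_i}\ge e^{\tau'L/8}$ for all $\tau'\ge\tau$.
Let $u_i$ be the solution from Lemma~\ref{solve}(i) for the direction $\omega_i$ and this $n$. By \eqref{comp},
$$
\|u_i\|_{\tau,\omega_i}+\|u_i\|_{\tau,\omega_{i+1}}\le C\tau e^{-\tau L/8},
$$
where the second term is omitted for $i=N$.

Apply \eqref{ellest} to each $u_{i+1}-u_i$ with the direction $\omega_{i+1}$, and apply \eqref{tail} to $u_0$ and $u_N$.
For large $L$ this gives
$$
\Bigl|\int Z\phi\Bigr|\le C\tau^{C}e^{\tau L/32-\tau L/8}\le e^{-\tau L/16}\le e^{-\gamma L^2},
$$
which is \eqref{gauss}.

\smallskip\noindent\emph{Step 3.}
Let $\gamma_0,L_0$ be as in Lemma~\ref{three}, with $L_0$ so large that \eqref{Zbig} holds for $L\ge L_0$.
Suppose that \eqref{gauss} holds for some $\gamma\ge\gamma_0$ and $L\ge L_0$, and put $L'=4\eta L=L/128$.
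Then $B(x_{L'},L'/2)\subset B(x_L,(1-2\eta)L)$ and $\eta\gamma L^2/16=2\gamma L'^2$.
So Lemma~\ref{three} gives \eqref{gauss} with $(\gamma,L)$ replaced by $(2\gamma,L')$.

By Step 2 we may start from $(\gamma_0,128^mL_0)$ for any large $m$. After $m$ steps we reach
$$
\|Z\|_{B(x_{L_0},L_0/2)}\le\exp(-2^m\gamma_0L_0^2).
$$
Therefore $Z$ vanishes on a ball, and $Z=0$ by unique continuation.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{Step 1.}
By Proposition~\ref{patch}, the functions $\Phi_\omega$ define a single solution $\Phi$ of $(H_1-\lambda)\Phi=\psi$ on $\R^d\setminus\{x_0\}$.
Let $\tilde\chi_\delta=\chi(|x-x_0|/\delta)$.
Using \eqref{far} and \eqref{near} for the $2d$ coordinate directions, we find that
$$
(1-\tilde\chi_\delta)\Phi\in\B_0^*,\qquad\|\Phi\|_{\{\delta<|x-x_0|<2\delta\}}\le C\delta^{5/4-d/2}.
$$
Lemma~\ref{green} for $v=(1-\tilde\chi_\delta)\Phi$ and an integration by parts give
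$$
\int(1-\tilde\chi_\delta)\psi z=-\int\Phi\,[H_1,\tilde\chi_\delta]z\qquad(z\in\E_1).
$$

Suppose that $z(x_0)=0$. As $z\in C^1$, we have $|[H_1,\tilde\chi_\delta]z|\le C/\delta$, and the right side is $O(\delta^{1/4})$.
Letting $\delta\to0$ gives $\ell(z)=0$, that is, $(\Theta z)(x_0)=0$.
We apply this to $z(x_0)z'-z'(x_0)z$. Since $x_0$ is arbitrary, we conclude that
\begin{equation}\label{cross}
z\,\Theta z'=z'\,\Theta z\quad\text{on }\R^d\qquad(z,z'\in\E_1).
\end{equation}

\smallskip\noindent\emph{Step 2.}
We show that the vectors $(z(x_0),\nabla z(x_0))$, $z\in\E_1$, span $\mathbb C^{d+1}$.
This is true for the solutions of $(H_1-\lambda)u=0$ on a small ball $B(x_0,3r)$.
Indeed, after dilation to unit size the potential is $O(r^2)$, so the solutions of the Dirichlet problem with affine data are $C^1$-close to affine functions.
It therefore suffices to approximate such a solution $u$ by elements of $\E_1$ in $L^2$ near $x_0$, since this implies local convergence in $C^1$.

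Write $(H_1-\lambda)\tilde\chi_ru=\sum_{i=1}^{2d}\phi_i$, where $\phi_i$ has compact support in $\{\omega_i\cdot(x-x_0)\ge r/\sqrt d\}$ and the $\omega_i$ are the coordinate directions.
Solve $(H_1-\lambda)u_{i,\tau}=\phi_i$ by Lemma~\ref{solve}(i) with $n=0$ and $\omega=\omega_i$.
By \eqref{Wlow} and the bound $W_{\tau,\omega}\le e^{\tau|x-x_0|}$, the function $u_{i,\tau}$ tends to $0$ in $L^2(B(x_0,r/(4\sqrt d)))$ as $\tau\to\infty$.
Thus $\tilde\chi_ru-\sum_iu_{i,\tau}\in\E_1$ is the required approximation.

\smallskip\noindent\emph{Step 3.}
Choose $z_0,\dots,z_d\in\E_1$ and a ball $B$ around $x_0$ on which $z_0\ne0$ and the vectors $(z_i,\nabla z_i)$ are linearly independent.
On $B$ the function $a=\Theta z_0/z_0$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\Theta z_i=az_i$ by \eqref{cross}.
Almost everywhere in $B$ we therefore have
$$
0=(H_2-\lambda)(az_i)=-2\nabla a\cdot\nabla z_i-(\Delta a+wa)z_i\qquad(i=0,\dots,d).
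$$
It follows that $a$ is constant and that $wa=0$ in $B$.

If $a$ were $0$, then $\Theta z_0$ would vanish identically by unique continuation.
Then $z_0\in\E_1\cap\B_0^*=\{0\}$, a contradiction.
So $w=0$ near the arbitrary point $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w=q_1-q_2$ and $T_j=q_j-q_jR_j^+q_j$. By \eqref{S}, the hypothesis implies $P_0(T_1-T_2)P_0=0$.
The resolvent identity and (a) give
\begin{gather*}
T_1-T_2=(1-q_2R_2^+)\,w\,(1-R_1^+q_1),\\
P_j=(1-R_j^\pm q_j)\,P_0\,(1-q_jR_j^\mp).
\end{gather*}
Using the lower signs for $j=2$ and the upper signs for $j=1$, we obtain $P_2wP_1=0$.
Taking adjoints, $P_1wP_2=0$.

Let $z\in\E_1$ and $\phi\in\B$.
By \eqref{rad}, the function $v=R_1^+wP_2\phi$ belongs to $\B_0^*$.
Since $\bar z\in\E_1$, Lemma~\ref{green} gives $\int\bar z\,wP_2\phi=0$.
As $\phi$ is arbitrary, $P_2wz=0$.
By \eqref{rad} again, $R_2^+wz\in\B_0^*$, and
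$$
(H_2-\lambda)(z+R_2^+wz)=-wz+wz=0.
$$
Thus $\tilde z=z+R_2^+wz$ satisfies the hypothesis of Theorem~\ref{main2}, and $q_1=q_2$.
\end{proof}

\appendix
\section{Three-ball inequality}

The proof of Proposition~\ref{patch} used a three-ball inequality on balls of radius comparable to $L$, with a loss of at most $e^{CL^2}$.
Inequalities of this kind are known for $C^1$ potentials (cf.~\cite{Ba}). We prove the version we need.

\begin{lem}\label{three}
Let $q$ be bounded, $\eta=2^{-9}$ and $x_L=x_0+L\omega$.
There are $\gamma_0,L_0\ge1$ with the following property.
Let $\gamma\ge\gamma_0$ and $L\ge L_0$, and let $Z$ solve $(H-\lambda)Z=0$ in $B(x_L,(1-\eta)L)$ with
$$
\|Z\|_{B(x_L,(1-\eta)L)}\le L,\qquad\|Z\|_{B(x_L,L/2)}\le e^{-\gamma L^2}.
$$
Then $\|Z\|_{B(x_L,(1-2\eta)L)}\le e^{-\eta\gamma L^2/16}$.
\end{lem}

\begin{proof}
Write $x=x_L+L\xi$ and $|\xi|=e^{-t}$, and consider functions supported in $1/4<|\xi|<1$.
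Conjugate $-L^2|\xi|^2H_0$ by $|\xi|^{(d-2)/2}e^{\mu/|\xi|}$, where $\mu>0$.
On $L^2(\R_t\times\mathbb S^{d-1})$ we get $X+Y$, with
\begin{align*}
X&=\partial_t^2+\Delta_{\mathbb S^{d-1}}-\tfrac14(d-2)^2+\mu^2e^{2t}+L^4V,\\
Y&=-\mu(2e^t\partial_t+e^t).
\end{align*}
Here $V=|\xi|^2|\omega+\xi+x_0/L|^2$ is bounded in $C^1$, uniformly in $L\ge1$.
The operator $X$ is symmetric and $Y$ is antisymmetric. If $\mu/L^2$ is large enough, then
$$
[X,Y]=-4\mu\,\partial_te^t\partial_t-\mu e^t+4\mu^3e^{3t}+2\mu L^4e^t\partial_tV\ge\mu^3.
$$
Hence $\|(X+Y)U\|\ge\mu^{3/2}\|U\|$.
The term $L^2(q-\lambda)$ is $O(\mu)$ and can be absorbed, so that
$$
\|e^{\mu/|\xi|}u\|\le CL^2\|e^{\mu/|\xi|}(H-\lambda)u\|
$$
for $u\in H^2$ supported in this annulus.

Take for $u$ the product of $Z$ and a fixed cut-off function of $\xi$, equal to $1$ for $3/8\le|\xi|\le1-3\eta/2$ and supported in $5/16<|\xi|<1-5\eta/4$.
We estimate the commutator by \eqref{ell1} with $\tau=L$.
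Since $(1-2\eta)^{-1}-(1-3\eta/2)^{-1}\ge\eta/2$, we obtain
$$
\|Z\|_{\{1/2\le|\xi|\le1-2\eta\}}\le CL^2\bigl(e^{3\mu-\gamma L^2}+Le^{-\eta\mu/2}\bigr).
$$
The choice $\mu=\gamma L^2/4$ is admissible if $\gamma_0$ is large, and bounds the right side by $CL^3e^{-\eta\gamma L^2/8}$.
Adding the norm over $B(x_L,L/2)$ and taking $L_0$ large proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{Ba} L. Bakri, Quantitative uniqueness for Schr\"odinger operator, Indiana Univ. Math. J. 61 (2012), 1565--1580.

\bibitem{BCHM} J.-F. Bony, R. Carles, D. H\"afner and L. Michel, Scattering theory for the Schr\"odinger equation with repulsive potential, J. Math. Pures Appl. 84 (2005), 509--579.

\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

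\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, Determining Schr\"odinger potentials on Riemannian manifolds, arXiv:2609.18711.

\bibitem{ER} G. Eskin and J. Ralston, Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy, Comm. Math. Phys. 173 (1995), 199--224.

\bibitem{GN} P. G. Grinevich and R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, Comm. Math. Phys. 174 (1995), 409--446.

\bibitem{GST} C. Guillarmou, M. Salo and L. Tzou, Inverse scattering at fixed energy on surfaces with Euclidean ends, Comm. Math. Phys. 303 (2011), 761--784.

\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J. 162 (2013), 497--516.

\bibitem{Is1} A. Ishida, On inverse scattering problem for the Schr\"odinger equation with repulsive potentials, J. Math. Phys. 55 (2014), 082101.

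\bibitem{Is2} A. Ishida, The borderline of the short-range condition for the repulsive Hamiltonian, J. Math. Anal. Appl. 438 (2016), 267--273.

\bibitem{Is3} A. Ishida, Inverse scattering for repulsive potential and strong singular interactions, arXiv:2404.16634.

\bibitem{I1} K. Itakura, Limiting absorption principle and radiation condition for repulsive Hamiltonians, arXiv preprint, November 2017.

\bibitem{I2} K. Itakura, Stationary scattering theory for repulsive Hamiltonians, arXiv:2008.08214.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on problem with partial data, Ann. of Math. 165 (2007), 567--591.

\bibitem{LTU} M. Lassas, M. Taylor and G. Uhlmann, The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary, Comm. Anal. Geom. 11 (2003), 207--221.

\bibitem{Ni} F. Nicoleau, Inverse scattering for a Schr\"odinger operator with a repulsive potential, Acta Math. Sin. (Engl. Ser.) 22 (2006), 1485--1492.

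\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 12, Parabolic cylinder functions.

\bibitem{No} R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential, Comm. Math. Phys. 161 (1994), 569--595.

\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, github.com/openai/math.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\bibitem{UV} G. Uhlmann and A. Vasy, Fixed energy inverse problem for exponentially decreasing potentials, Methods Appl. Anal. 9 (2002), 239--248.

\bibitem{Y} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.

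\end{thebibliography}

\end{document}
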